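# Boundary conditions for the Jin–Xin relaxation of nonlinear multidimensional initial-boundary value problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a system of conservation laws with a boundary condition, which boundary condition should be imposed on its Jin–Xin relaxation? Cao and Yong answered this for linear one-dimensional non-characteristic problems, and left the nonlinear, multidimensional and characteristic cases open. We give explicit conditions for nonlinear symmetrizable systems in any dimension. They cover every non-characteristic boundary condition satisfying the uniform Kreiss condition, for systems with constant multiplicities. They also cover every maximally dissipative boundary condition, including characteristic ones of constant rank. We prove convergence, with rates, on any time interval on which the given problem has a smooth solution.

## 1. Introduction

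Let $\Omega=\{(x,y):x>0,\ y\in\mathbb R^{d-1}\}$. Write $\partial_1=\partial_x$, and let $\partial_2,\dots,\partial_d$ be the $y$-derivatives. Consider

$$\partial_tu+\sum_{j=1}^d\partial_jf_j(u)=0\quad\text{in }\Omega,\qquad b(u)=g(t,y)\quad\text{on }x=0,\tag{1}$$

with $u\in\mathbb R^n$ and $b(u)\in\mathbb R^l$. Its Jin–Xin relaxation [JX] is

$$\partial_tu+\sum_j\partial_jv_j=0,\qquad \partial_tv_j+c_j^2\partial_ju=\frac{f_j(u)-v_j}{\varepsilon}.\tag{2}$$

The speeds are chosen by the user. We take $c_1=a$ and $c_2=\dots=c_d=c$. System (2) needs $n$ boundary conditions, whereas (1) supplies $l$. The problem is to construct $n$ conditions under which the solutions of (2) converge to the solution of (1).

**Previous results.** Yong [Y] introduced the generalized Kreiss condition (GKC), which is essentially necessary for a relaxation limit with a boundary to exist. Assuming it, he derived the limiting boundary condition. Zhou and Yong [ZY2] recently completed this theory for linear constant-coefficient systems with characteristic boundaries. The Jin–Xin model with prescribed boundary conditions was studied in [WX, XX]. For scalar laws, convergence of relaxation approximations to entropy solutions is known [NT, AM].

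The construction problem was solved for the linearized Suliciu model in [ZY1]. Cao and Yong [CY] solved it for the Jin–Xin model when $d=1$, the flux is linear and the boundary is non-characteristic. They name the "nonlinear and/or multi-dimensional problems with or without characteristic boundaries" as the remaining task. Formally consistent conditions for nonlinear multidimensional Jin–Xin systems are used in computations [KMS], but I know of no convergence theorem for them.

For viscous regularizations, dissipative problems were treated in [BR, G2]. The general theory of [MZ] assumes an Evans function condition, which is the analogue of the GKC. Fornet [F] approximates constant-coefficient Kreiss problems by penalization.

**What is new.** Theorem 1 solves the construction problem for nonlinear systems in any dimension, for both classical classes of boundary conditions. It assumes neither smallness nor any spectral stability of the relaxation problem. Theorem 2 shows that, in the linear Kreiss case, our condition satisfies the GKC in every dimension.

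The main difficulty is the Kreiss case, where no energy inequality is available. At tangential frequency $\eta$, relaxation adds $\varepsilon c^2|\eta|^2$ to the Laplace variable, and Kreiss's estimate is uniform under such shifts. When $c$ is large, this shift dominates the other effects of relaxation, except at frequencies where the problem is essentially one-dimensional. We can therefore use Kreiss's estimate as a black box on thin frequency shells.

**Scope.** We do not treat shocks, or characteristic boundary conditions that are not dissipative. I do not know whether $c$ must be large in the Kreiss case.

## 2. Results

Let $f_j$ and $b$ be smooth on an open set $\mathcal U\ni0$, with $f_j(0)=0$. Put $A_j=f_j'$ and $A=A_1$. We assume that there is a smooth symmetric positive definite $S(u)$ such that every $SA_j$ is symmetric. Let $E_+,E_-,E_0$ be the positive, negative and null spectral subspaces of $A$, with spectral projections $\Pi_+,\Pi_-,\Pi_0$.

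Put $\Omega_T=(0,T)\times\Omega$. Let $u^0\in H^\infty(\Omega_T)$ solve (1) and take values in a compact subset of $\mathcal U$. (A nonzero state at infinity can be subtracted.) Let $\mathcal K$ be the closure of the set of its boundary values. We assume that $b'$ has rank $l$ on $\mathcal K$, and that one of the following holds.

**(K) Kreiss case.** The eigenvalues of $\sum\xi_jA_j(u)$ have constant multiplicities for $u\in\mathcal U$, $\xi\ne0$. For $u$ near $\mathcal K$, the matrix $A(u)$ is invertible, $\dim E_+=l$, and $|r|\le C|b'(u)r|$ for every $r$ in the stable subspace of
$$-A^{-1}\Big(\tau+i\sum_{j\ge2}\eta_jA_j\Big),\qquad \operatorname{Re}\tau>0,\quad \eta\in\mathbb R^{d-1}.$$

**(D) Dissipative case.** For $u\in\mathcal K$, we have $\dim E_+=l$ and $SAr\cdot r\le0$ for all $r\in\ker b'(u)$. The rank of $A(u)$ is constant on the set of $u$ near $\mathcal K$ with $b(u)\in b(\mathcal K)$.

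Case (D) includes the compressible Euler equations at a solid wall.

### The boundary conditions

Let $J(u)$ be the right inverse of $b'(u)$ whose range is

- $E_+(u)$ in case (K);
- the $S$-orthogonal complement of $\ker b'(u)$ in case (D).

In case (K) it exists by the Kreiss condition at $\eta=0$. Set
$$\Gamma(t,y,u)=(A(u)+a)\,J(u)\,\big(b(u)-g(t,y)\big).$$
On $x=0$ we impose, in the two cases respectively,

$$v_1-f_1(u)+\Gamma=\varepsilon h^\varepsilon,\tag{3K}$$

$$\varepsilon\,\partial_t(v_1+au)+v_1-f_1(u)+\Gamma=\varepsilon h^\varepsilon.\tag{3D}$$

Condition (3K) is algebraic. Condition (3D) is an ordinary differential equation, at each boundary point, for the incoming Riemann invariant. As in [CY], the correction $h^\varepsilon$ serves only to make the data compatible at $t=x=0$.

### The data

System (2) has a unique solution $\sum\varepsilon^k(\tilde u_k,\tilde v_k)$ in formal power series in $(\varepsilon,t)$, with coefficients in $H^\infty(\Omega)$, whose $u$-component equals $u^0(0)$ at $t=0$. It is computed recursively from
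$$v_j=(1+\varepsilon\partial_t)^{-1}\big(f_j(u)-\varepsilon c_j^2\partial_ju\big).$$
Here $\tilde u_0$ is the Taylor series of $u^0$. Substitution in the left side of (3) therefore gives a series $\varepsilon\sum\varepsilon^k\tilde h_k$.

Put $m=d+3$. We call the data *prepared* if:

1. $u^\varepsilon(0)=u^0(0)$, and $v^\varepsilon(0)\sim\sum\varepsilon^k\tilde v_k|_{t=0}$ in $H^\infty$;
2. $h^\varepsilon\sim\sum\varepsilon^kh_k$ in $H^\infty$, where $h_k$ has Taylor series $\tilde h_k$ at $t=0$;
3. the time derivatives at $t=0$ computed from (2) satisfy (3) and its first $m$ time derivatives.

Prepared data always exist. Borel's lemma gives 1 and 2. The time derivatives computed from (2) then have the formal series as their asymptotic expansions, because both obey the same recursion. So the defect in 3 is $O(\varepsilon^\infty)$, and it is removed by adding a cut-off polynomial in $t$ to $h^\varepsilon$.

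This construction uses only $u^0(0)$ and the Taylor series of $g$. The correction $h^\varepsilon$ can be supported in an arbitrarily short time interval. If $u^0(0)$ vanishes near the boundary, one can take $h^\varepsilon=0$.

**Theorem 1.** *Choose the speeds as follows, where $\operatorname{spr}$ denotes the spectral radius.*

- *In case (K), take any $a>\sup\operatorname{spr}A(u^0)$. If $d\ge2$, take $c\ge c_0$, where $c_0$ depends on $a$ and on the given problem and solution.*
- *In case (D), take any speeds satisfying the subcharacteristic condition $\sup\sum_j(\operatorname{spr}A_j(u^0))^2/c_j^2<1$.*

*For prepared data and small $\varepsilon$, problem (2), (3) has a unique solution $(u^\varepsilon,v^\varepsilon)\in C_b^1(\overline{\Omega_T})\cap H^1(\Omega_T)$. It satisfies*
$$\|\nabla_{t,x,y}u^\varepsilon\|_{L^\infty}\le C,\qquad \|v_j^\varepsilon-f_j(u^\varepsilon)\|_{L^\infty}\le C\varepsilon.$$
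*If the boundary is non-characteristic, then*
$$\|u^\varepsilon-u^0\|_{L^\infty}+\|u^\varepsilon-u^0\|_{L^\infty_tL^2}\le C\varepsilon.$$
*If it is characteristic, then*
$$\|u^\varepsilon-u^0\|_{L^\infty}\le C\varepsilon^{1/2},\qquad\|u^\varepsilon-u^0\|_{L^\infty_tL^2}\le C\varepsilon^{3/4}.$$

**Theorem 2.** *Let $f_j$ and $b$ be linear, let $g=0$, assume (K), and choose the speeds as above. There is $C$ such that, for all $\varepsilon>0$, $\operatorname{Re}\tau>0$ and $\eta\in\mathbb R^{d-1}$, every solution $e^{\tau t+i\eta\cdot y}(u,v)(x)$ of (2) that decays as $x\to\infty$ satisfies*
$$|u|+|v_1|\le C\,|v_1-Au+\Gamma(u)|\qquad\text{at }x=0.$$

This is the GKC. The variables $v_2,\dots,v_d$ are characteristic and do not enter it.

**Why (3D) contains a time derivative.** Let $d\ge2$, and let the problem be linear and characteristic. An algebraic condition satisfied by all equilibria $(u,Au)$ with $u\in\ker b'$ admits $(u,v_1)=(r,0)$ for $r\in E_0$; see (5) below. The stable subspace of the principal part of (2) is
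$$v_1=a\tau^{-1}(\tau^2+c^2|\eta|^2)^{1/2}u.$$
It tends to $\{v_1=0\}$ as $\tau\to ic|\eta|\neq0$. So every such algebraic condition violates the uniform Kreiss condition, and hence the GKC.

## 3. Preliminaries

### Elimination of $v$

Put $\Box=\partial_t^2-a^2\partial_x^2-c^2\Delta_y$. We shall solve

$$\begin{aligned}\mathcal P(u)&:=\varepsilon\Box u+\partial_tu+\textstyle\sum_j\partial_jf_j(u)=0,\\ \mathcal B(u)&:=\Gamma-\varepsilon\partial_t\Psi-\varepsilon a^2\partial_xu-\varepsilon k^\varepsilon=0\quad\text{on }x=0.\end{aligned}\tag{4}$$

In case (K), $\Psi=f_1(u)-\Gamma$ and $k^\varepsilon=(1+\varepsilon\partial_t)h^\varepsilon$. In case (D), $\Psi=-au$ and $k^\varepsilon=h^\varepsilon$.

Suppose that $u$ solves (4), with the values of $u$ and $u_t$ at $t=0$ prescribed by the data. Define $v_j$ by integrating the second equation of (2) in time. Then
$$(1+\varepsilon\partial_t)\Big(u_t+\sum_j\partial_jv_j\Big)=\mathcal P(u)=0,$$
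so (2) holds. The defect in (3D) equals $\mathcal B(u)$. The defect in (3K) vanishes at $t=0$, and applying $1+\varepsilon\partial_t$ to it gives $\mathcal B(u)$. So (3) holds too.

### Algebra at the boundary

From now on, coefficients are evaluated at $u^0$. On the boundary put
$$\Theta=Jb',\qquad G=\Gamma_u=(A+a)\Theta,\qquad M=\Psi_u.$$
Thus $\Theta$ is the projection onto $\operatorname{Ran}J$ along $\ker b'$. Also $M=A-G$ in case (K), and $M=-a$ in case (D). We claim that

$$E_0\subset\ker b'=\ker G,\qquad \mathbb R^n=\operatorname{Ran}G\oplus E_-\oplus E_0,\tag{5}$$

$$\Pi_0f_1''(r,r')=0,\quad \Gamma_{uu}(r,r')\in\operatorname{Ran}G\qquad\text{for }r,r'\in E_0.\tag{6}$$

In case (K) this is clear, since $E_0=0$ and $\operatorname{Ran}G=E_+$.

In case (D), the form $SA$ is nonpositive on $\ker b'+E_0$, so this space meets $E_+$ trivially. Counting dimensions gives $E_0\subset\ker b'$ and $\ker b'\oplus E_+=\mathbb R^n$. Take orthogonal complements and apply the invertible matrix $A+a$. This proves (5).

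Next take a curve in $\{b=g(t,y)\}$ through $u^0$ with tangent $r$. The rank of $A$ is constant along it, so $r'$ extends to a smooth section of $\ker A$. Differentiating $Ar'=0$ gives $f_1''(r,r')\in\operatorname{Ran}A$. Finally, $b-g$, $b'r$ and $b'r'$ all vanish, so $\Gamma_{uu}(r,r')=(A+a)Jb''(r,r')$. This proves (6).

### Quoted results

We extend the coefficients to $t\in\mathbb R$. In case (D), we freeze them outside $[0,T]$; only Lipschitz bounds will be needed there. In case (K), we extend $u^0$ smoothly to a slightly larger interval. We then compose it with a smooth map from $\mathbb R$ to that interval which is the identity on $[0,T]$. All hypotheses on the coefficients persist.

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R\times\Omega)$. Write $|\cdot|_\partial$ and $(\cdot,\cdot)$ for those on the boundary. Let $L=\partial_t+\sum A_j\partial_j$. A function is *flat* if it vanishes to infinite order at $t=0$.

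**(F1)** ([K, M], [BS, Ch. 9].) In case (K), for all sufficiently large $\gamma$ and all $w\in H^1$,
$$\gamma\|w\|^2+|w|_\partial^2\le C\big(\gamma^{-1}\|(L+\gamma)w\|^2+|b'w|_\partial^2\big).$$

**(F2)** ([BS, Ch. 9] for (K); [R, G1] for (D).) For flat data $F,\phi\in H^\infty$, the problem
$$\partial_tw+\sum_j\partial_j(A_jw)=F,\qquad b'w|_{x=0}=\phi$$
has a unique flat solution in $H^\infty(\Omega_T)$.

Constant multiplicities are used only through (F1) and (F2).

We also use the standard pseudodifferential calculus in $(t,y)$ with a parameter $\gamma\ge1$ [BS, App. C]. The dual variables are $(\omega,\eta)$. We put $\tau=\gamma+i\omega$ and $\Lambda=(|\tau|^2+|\eta|^2)^{1/2}$. Products and adjoints are given by the products and adjoints of the symbols, up to one order lower. Operators of order $0$ and $-1$ have norms $O(1)$ and $O(\gamma^{-1})$. The *spectrum* of $w$ is the support of its Fourier transform in $(t,y)$.

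## 4. The linear estimate

Put $D=\partial_t+\gamma$ and $A'=\sum_{j\ge2}A_j\partial_j$. After conjugation by $e^{\gamma t}$, the main part of the linearization of (4) is
$$P=\varepsilon(D^2-a^2\partial_x^2-c^2\Delta_y)+D+A\partial_x+A',\qquad B=G-\varepsilon MD-\varepsilon a^2\partial_x.$$
Write $\|\nabla w\|^2=\|Dw\|^2+\sum c_j^2\|\partial_jw\|^2$, and define
$$\begin{aligned}N^2&=\gamma\|w\|^2+\varepsilon(1+\varepsilon\gamma)\|\nabla w\|^2,& Z^2&=|w|_\partial^2+\varepsilon^2|Dw|_\partial^2,\\ R^2&=\|w\|^2+\varepsilon^2\|\nabla w\|^2,&\mathcal D^2&=\gamma^{-1}\|Pw\|^2+|Bw|_\partial^2.\end{aligned}$$
From the definitions and $|w|_\partial^2\le2\|w\|\|w_x\|$,

$$R^2\le\gamma^{-1}N^2,\qquad\varepsilon|w|_\partial^2\le CR^2,\qquad|w|_\partial^2\le C(\varepsilon\gamma)^{-1/2}N^2.\tag{7}$$

**Proposition 3.** *With the speeds of Theorem 1, there are $C,\gamma_0,\varepsilon_0$ such that the following holds for all $\gamma\ge\gamma_0$, $0<\varepsilon\le\varepsilon_0$ and $w\in H^2(\mathbb R\times\Omega)$. In case (K),*

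$$N^2+Z^2\le C\big(\gamma^{-1}\|Pw\|^2+(1+\varepsilon^{-1}\gamma^{-3})|Bw|_\partial^2\big).\tag{8K}$$

*In case (D),*

$$N^2+\varepsilon^2|Dw|_\partial^2\le C\big(\gamma^{-1}\|Pw\|^2+\varepsilon^{-1/2}|Bw|_\partial^2\big).\tag{8D}$$

Constants never depend on $\varepsilon$ or $\gamma$. Until $c$ has been fixed, those that may depend on $c$ are written $C_c$.

### 4.1. An energy inequality

We use the classical damped-wave multiplier $w^\sharp=w+2\varepsilon Dw$. Let $W$ be a bounded, Lipschitz, uniformly positive symmetric matrix field. Assume that $WA$ is symmetric and that

$$\sum_j|A_j|_W^2/c_j^2\le(1-\theta)^2\quad\text{for some }\theta\in(0,1).\tag{9}$$

The subscript $W$ refers to the scalar product defined by $W$. Integration by parts gives
$$\begin{aligned}\operatorname{Re}\langle Pw,w^\sharp\rangle_W={}&\gamma\Big(\|w+\varepsilon Dw\|_W^2+\varepsilon^2\|Dw\|_W^2+2\varepsilon^2\sum_j c_j^2\|\partial_jw\|_W^2\Big)\\&+\varepsilon\Big(\|\nabla w\|_W^2+2\operatorname{Re}\sum_j\langle A_j\partial_jw,Dw\rangle_W\Big)+\operatorname{Re}\langle A'w,w\rangle_W\\&+\operatorname{Re}(\varepsilon a^2w_x,w^\sharp)_W-\tfrac12(Aw,w)_W+O(C_cR^2).\end{aligned}$$
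By (9), the second bracket is at least $\theta\|\nabla w\|_W^2$. Put $X=\varepsilon Dw|_{x=0}$ and substitute $\varepsilon a^2w_x=Gw-MX-Bw$. We obtain

$$C^{-1}N^2+\mathfrak b+\operatorname{Re}\langle A'w,w\rangle_W\le C\big(\|Pw\|R+|Bw|_\partial Z\big)+C_cR^2,\tag{10}$$

where
$$\mathfrak b=\operatorname{Re}(Gw-MX,w+2X)_W-\tfrac12(Aw,w)_W.$$

If $Q$ is a bounded Lipschitz matrix field that is symmetric and nonnegative, then

$$\operatorname{Re}(Qw,X)=\varepsilon\gamma(Qw,w)-\tfrac\varepsilon2(Q_tw,w)\ge-CR^2.\tag{11}$$

### 4.2. Proof of (8D)

Take $W=S$. Then $\operatorname{Re}\langle A'w,w\rangle_S=O(\|w\|^2)$. On the boundary write $w=e+e'$, where $e=\Theta w$ and $e'\in\ker b'$ are $S$-orthogonal. With all products taken with respect to $S$,
$$\begin{aligned}\mathfrak b={}&\big[((a+\tfrac12A)e,e)+2\operatorname{Re}(Ae,X)+2a(X,X)\big]\\&-\tfrac12(Ae',e')+a\operatorname{Re}((1+2\Theta)w,X).\end{aligned}$$
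On an eigenspace of $A$ with eigenvalue $\lambda$, the form in brackets has determinant $(2a-\lambda)(a+\lambda)>0$. It is therefore positive definite. The next term is nonnegative by (D), and (11) applies to the last.

Thus $\mathfrak b\ge C^{-1}|X|_\partial^2-CR^2$. Now (10) and (7) give (8D) for large $\gamma$.

### 4.3. Proof of (8K)

Choose $x_0>0$ such that $A$ is uniformly invertible for $x\le x_0$. A cutoff in $x$ that is constant near $x=0$ commutes with $B$, and its commutator with $P$ is $O(R)$ in $L^2$. Functions vanishing near the boundary are estimated by (10) with $W=S$. We may therefore assume that $w$ is supported in $x<x_0$.

We shall choose constants in the order $\kappa$, $\delta$, $(\vartheta,c)$, $\gamma_0$.

**Step 1: a weight adapted to the normal direction.** Take $W=S(\kappa\Pi_++\Pi_-)$. Write $w_\pm=\Pi_\pm w$ and $X_\pm=\Pi_\pm X$. The matrix $G$ has range $E_+$ and equals $A+a$ there. Hence
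$$-MX=aX_++GX_--AX_-.$$
With products taken with respect to $S$,
$$\begin{aligned}\mathfrak b={}&-\tfrac12(Aw_-,w_-)-\operatorname{Re}(AX_-,w_-)-2(AX_-,X_-)\\&+\kappa\big[((a+\tfrac12A)w_+,w_+)+2a(X_+,X_+)\big]\\&+\kappa\operatorname{Re}((2A+3a)w_+,X_+)+\kappa\operatorname{Re}(G(w_-+X_-),w_++2X_+).\end{aligned}$$
The first line is positive definite in $(w_-,X_-)$, and the second in $(w_+,X_+)$. In the third line, (11) applies to the first term, and the second term is absorbed when $\kappa$ is small. Fix $\kappa>0$ so small that

$$\mathfrak b\ge C^{-1}Z^2-CR^2,\qquad -WMr\cdot r\ge C^{-1}|r|^2\quad(r\in\mathbb R^n).\tag{12}$$

Since $|A|_W=\operatorname{spr}A$, condition (9) holds with a fixed $\theta$ for all large $c$. By (10),

$$N^2+Z^2\le C\big(\mathcal D^2+|\operatorname{Re}\langle A'w,Ww\rangle|\big)+C_cR^2.\tag{13}$$

If $d=1$, this proves (8K). For $d\ge2$, the matrices $WA_j$ need not be symmetric. We shall prove

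$$N^2+Z^2\le C\mathcal D^2+C_cR^2\tag{14}$$

for functions with three kinds of spectrum, and then sum.

**Step 2: spectrum in $|\eta|\ge(\delta\varepsilon c^2)^{-1}$.** Here
$$|\langle A'w,Ww\rangle|\le C\|\nabla_yw\|\|w\|\le C\delta\varepsilon c^2\|\nabla_yw\|^2\le C\delta N^2.$$
So (13) gives (14) if $\delta$ is small.

**Step 3: spectrum in $|\eta|\le2\delta|\tau|$.** For $\nu\in\mathbb R^{d-1}$ put $A_\nu=\sum_{j\ge2}\nu_jA_j$. For small $\nu$, the matrix $(I+A_\nu)^{-1}A$ is invertible and self-adjoint for the scalar product $S(I+A_\nu)$. Let $\Pi_\pm(\nu)$ be its positive and negative spectral projections, and set
$$W(\nu)=S\big(\kappa\Pi_+(\nu)+\Pi_-(\nu)\big).$$
Then $W(0)=W$, and both $W(\nu)^T(I+A_\nu)$ and $W(\nu)^TA$ are symmetric.

Substitute $\nu=\chi\,\omega\eta/|\tau|^2$. Here $\chi(\tau,\eta)$ is a fixed homogeneous cutoff to a small cone about $\eta=0$, equal to $1$ on a smaller cone. We take $\delta$ so small that $\chi=1$ on the spectrum of $w$.

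Let $\sigma=W(\nu)-W$, so that $A^T\sigma$ is symmetric. Let $H$ be the self-adjoint part of $\operatorname{Op}(A^T\sigma)$, and put $Y=(A^T)^{-1}H$. Then $Y-\operatorname{Op}(\sigma)$ has order $-1$. Moreover $\sigma=\sum\sigma_j\nu_j$, with symbols $\sigma_j$ of order zero that do not depend on $\delta$. Hence, if $\gamma\ge1/\delta$, then for each fixed $x$ the operator $Y$ has norm at most $C\delta$ on functions with the present spectrum.

We compute $\operatorname{Re}\langle Pw,Yw\rangle+\operatorname{Re}\langle A'w,Ww\rangle$ in three parts.

*Second-order terms.* Integrate by parts once, and use $\|D^*w\|=\|Dw\|$ and $\varepsilon a^2|w_x|_\partial\le CZ+|Bw|_\partial$. These terms are bounded by $C\delta(N^2+Z^2+\mathcal D^2)+C_cR^2$.

*The normal term.* Since $H$ is self-adjoint,
$$\operatorname{Re}\langle Aw_x,Yw\rangle=-\tfrac12(w,Hw)+O(\|w\|^2)=O(\delta Z^2+R^2).$$

*Tangential terms.* These equal $\operatorname{Re}\langle(Y^*(D+A')+WA')w,w\rangle$. Up to order zero, the symbol of this operator is
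$$\gamma\sigma^T+i\omega\big[W(\nu)^T(I+A_\nu)-W\big]+iW(\nu)^TA_{\eta-\omega\nu}.$$
The middle term is skew-Hermitian, so it contributes $O(\|w\|^2)$. On the spectrum,
$$|\eta-\omega\nu|=|\eta|\gamma^2/|\tau|^2\le2\delta\gamma.$$
The other two terms therefore contribute $O(\delta\gamma\|w\|^2)$.

Since also $|\langle Pw,Yw\rangle|\le C\delta\mathcal DN$, we conclude that
$$|\operatorname{Re}\langle A'w,Ww\rangle|\le C\delta(N^2+Z^2+\mathcal D^2)+C_cR^2.$$
Again (13) gives (14) for small $\delta$. We now fix $\delta$, independently of $c$.

**Step 4: an inequality in the normal variable.** Let $q$ be supported in $x<x_0$. Multiply $Aq-\varepsilon a^2q_x$ by $S(\Pi_+-\Pi_-)q$ and integrate. For small $\varepsilon$, this gives

$$\|q\|^2+\varepsilon|q|_\partial^2\le C\big(\|Aq-\varepsilon a^2q_x\|^2+\varepsilon|\Pi_-q|_\partial^2\big).\tag{15}$$

We shall combine it with the identities

$$\begin{aligned}Aw_x-\varepsilon a^2w_{xx}&=Pw-(D+A'+\varepsilon D^2-\varepsilon c^2\Delta_y)w,\\ \varepsilon a^2\Pi_-w_x|_{x=0}&=-\Pi_-(\varepsilon MDw+Bw).\end{aligned}\tag{16}$$

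The second holds because $\Pi_-G=0$.

**Step 5: the remaining frequencies.** Suppose that the spectrum lies in a shell
$$r\le|\eta|\le(1+\vartheta)r,\qquad|\eta|\ge\delta|\tau|,$$
where $\varepsilon c^2r\le1/\delta$ and $0<\vartheta\le1$. In this step, constants are independent of $r$, $\vartheta$ and $c\ge1$. Put
$$\rho=\varepsilon c^2r^2,\qquad V^2=(\gamma+\rho)\|w\|^2+|w|_\partial^2.$$
On the spectrum,
$$1\le\gamma\le|\tau|\le Cr,\qquad\rho\le Cr,\qquad\varepsilon r\le Cc^{-2},\qquad\varepsilon r^2=c^{-2}\rho.$$
The right sides of (16) thus have norms at most $\|Pw\|+Cr\|w\|$ and $C(c^{-2}|w|_\partial+|Bw|_\partial)$. Apply (15) to $q=w_x$ and multiply by $\varepsilon$:

$$\varepsilon\|w_x\|^2+\varepsilon^2|w_x|_\partial^2\le C(\mathcal D^2+c^{-2}V^2).\tag{17}$$

Now put $\hat w=w-\varepsilon a^2A^{-1}w_x$. We have $|b'w|\le C|Gw|$ and $Gw=Bw+\varepsilon MDw+\varepsilon a^2w_x$. So (17) gives

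$$(\gamma+\rho)\|w-\hat w\|^2+|w-\hat w|_\partial^2+|b'\hat w|_\partial^2\le C(\mathcal D^2+c^{-2}V^2).\tag{18}$$

A direct computation shows that
$$\begin{aligned}(L+\gamma+\rho)\hat w={}&Pw+(\rho+\varepsilon c^2\Delta_y)w-\varepsilon D^2w\\&-\varepsilon a^2(D+\rho+A')(A^{-1}w_x)-\varepsilon a^2A(A^{-1})_xw_x.\end{aligned}$$
Since $|\rho-\varepsilon c^2|\eta|^2|\le3\vartheta\rho$ on the shell, the norm of this expression is at most
$$\|Pw\|+C(\vartheta+c^{-2})\rho\|w\|+C\varepsilon r\|w_x\|.$$

Apply (F1) to $\hat w$ **with parameter $\gamma+\rho$**. Using $\varepsilon^2r^2/\rho=\varepsilon c^{-2}$, together with (17) and (18), we find
$$V^2\le C\mathcal D^2+C(\vartheta^2+c^{-2})V^2.$$
Fix $\vartheta$ small, and fix $c\ge c_0$ with $c_0$ large. Then $V\le C\mathcal D$. The bounds on the spectrum and (17) give $N^2+Z^2\le C(V^2+\mathcal D^2)$. So (14) holds on these shells too.

**Step 6: summation.** Choose a smooth partition $\sum_k\varphi_k^2=1$ of frequency space as follows. One member is homogeneous and supported in $|\eta|\le2\delta|\tau|$. Each of the others is a fixed homogeneous cutoff to $|\eta|\ge\delta|\tau|$, multiplied by a dilate of a fixed function supported in $1\le|\eta|\le1+\vartheta$. The dilation factors form a geometric sequence. Each $\varphi_kw$ is covered by Step 2, 3 or 5.

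The symbols $\sum\pm\varphi_k$ are bounded in order zero, uniformly in the signs. Averaging over the signs gives
$$\sum_k\|[Q,\varphi_k]z\|^2\le C\|\Lambda^{-1}z\|^2$$
for any $Q\in C_b^\infty$, and likewise on the boundary. Summing (14) therefore yields

$$N^2+Z^2\le C\big(\mathcal D^2+R^2+\gamma^{-2}Z^2+\gamma^{-1}\|\Lambda^{-1}w_x\|^2\big).\tag{19}$$

Apply (15) to $q=\Lambda^{-1}w_x$. The operators $[A,\Lambda^{-1}]\Lambda$ and $[\Pi_-,\Lambda^{-1}]\Lambda$ have norm $O(\gamma^{-1})$, so their contributions are absorbed. By (16) and (7),
$$\|\Lambda^{-1}w_x\|^2\le C\big(R^2+\gamma^{-2}\|Pw\|^2+\varepsilon^{-1}\gamma^{-2}|Bw|_\partial^2\big).$$
Insert this in (19), use $R^2\le N^2/\gamma$, and take $\gamma_0$ large. This proves (8K). ∎

### 4.4. Proof of Theorem 2

By scaling, it suffices to consider a mode of (2) with relaxation time $1$. Fix such a mode, and a nonzero $\varphi\in C_c^\infty(\mathbb R^d)$. Apply (8K), with $\gamma=\operatorname{Re}\tau/\varepsilon$, to
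$$w=\varphi(t,y)\,e^{i(t\operatorname{Im}\tau+\eta\cdot y)/\varepsilon}\,u(x/\varepsilon).$$
Then $\|Pw\|=O(\varepsilon^{1/2})$ and $\varepsilon^{-1}\gamma^{-3}\to0$. The equation for $v_1$ gives
$$Gu-\tau Mu-a^2u'=(1+\tau)(v_1-Mu).$$
Letting $\varepsilon\to0$, we obtain
$$(1+|\tau|)|u(0)|\le C|1+\tau|\,|v_1(0)-Mu(0)|.$$
Since $v_1-Mu=v_1-Au+\Gamma(u)$, the theorem follows. ∎

### 4.5. Solvability and causality

Let $\mathcal X$ be the Banach space of $w\in H^1(\mathbb R\times\Omega)$ such that $\Box w\in L^2$ and the traces of $w_t$ and $w_x$ lie in $L^2$. Mollification in $(t,y)$ shows that $H^2$ is dense in $\mathcal X$. So (8) holds on $\mathcal X$. For fixed $\varepsilon$, the map $(P,B):\mathcal X\to L^2\times L^2$ is thus bounded below for every $\gamma\ge\gamma_0$. It depends continuously on $\gamma$.

For $\gamma$ very large, depending on $\varepsilon$, join it by a segment to
$$\big(\varepsilon(D^2-a^2\partial_x^2-c^2\Delta_y),\ \varepsilon aD-\varepsilon a^2\partial_x\big).$$
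All operators on this segment are bounded below, by the ordinary wave energy estimate with multiplier $WDw$. In case (K) we use the boundary value of $W$ and the second inequality of (12). In case (D) we use $W=I$.

The endpoint is the wave equation with the classical absorbing condition $w_t=aw_x$. It is solved causally by the Fourier–Laplace transform. Apply the method of continuity on $\mathcal X$, and also on each subspace of functions vanishing for $t<t_0$. It shows that $(P,B)$ is invertible for every $\gamma\ge\gamma_0$, and that its inverse preserves vanishing for $t<t_0$.

Consequently the problem on $(0,T)$ with zero past is uniquely solvable, and (8) holds with all norms restricted to $(0,T)$.

## 5. Approximate solutions

Put $\mu=\sqrt\varepsilon$. As in [G2, ZY2], we use boundary layers, here in the variables $s=x/\mu$ and $z=x/\varepsilon$. Let $\mathcal S$ be the space of flat functions $p(t,y,s)$ such that $s^kp\in H^\infty$ for all $k$. In the layer equations, coefficients are evaluated at $x=0$. From now on, $\partial^\alpha$ denotes derivatives in $(t,y)$.

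**Lemma 4.** *Let $F\in\mathcal S$, let $\phi\in H^\infty$ be flat, and let both take values in $E_0$. There is an $E_0$-valued $p\in\mathcal S$ with*
$$\Pi_0\Big[p_t+\sum_{j\ge2}\partial_j(A_jp)+\partial_s(sA_xp)\Big]-a^2p_{ss}=F,\qquad p_s|_{s=0}=\phi.$$

*Proof.* Subtracting $se^{-s}\phi$, we may assume $\phi=0$. The operators $\nabla_j=\partial_j+[\Pi_0,(\partial_j\Pi_0)]$, and the analogous $\nabla_t$, commute with $\Pi_0$. On $E_0$-valued functions the equation reads
$$\nabla_tp+\sum_{j\ge2}\hat A_j\nabla_jp+s\hat A_1p_s+Qp-a^2p_{ss}=F.$$
Here $\hat A_j=\Pi_0A_j\Pi_0$ for $j\ge2$, $\hat A_1=\Pi_0A_x\Pi_0$, and $Q=\Pi_0Q\Pi_0\in C_b^\infty$. Every $S\hat A_j$ is symmetric; for $j=1$ this follows from $S\hat A_1=\Pi_0^T(SA)_x\Pi_0$.

We solve this system for $\mathbb R^n$-valued $p$. Apply $\partial^\alpha$ and multiply by $\langle s\rangle^{2k}S\partial^\alpha p$. Symmetry and Gronwall's inequality bound
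$$\langle s\rangle^k\partial^\alpha p\ \text{ in }L^\infty_tL^2,\qquad \langle s\rangle^k\partial^\alpha p_s\ \text{ in }L^2.$$
The argument is by induction on $|\alpha|$, for all $k$ at once. The only unbounded commutators have the form $O(s)\,\partial^\beta p_s$ with $|\beta|<|\alpha|$. They are controlled by the earlier estimates with $k+1$ in place of $k$. Higher $s$-derivatives are recovered from the equation.

For existence, replace the coefficient $s$ by $s/(1+\lambda s)$ and add $-\lambda\Delta_y$. This gives a uniformly parabolic Neumann problem, and the estimates are uniform as $\lambda\to0$. The $L^2$ estimate also gives uniqueness. Since the operator commutes with $\Pi_0$, it follows that $p=\Pi_0p$. ∎

**Proposition 5.** *For every $n_0$ there is a smooth $u^a$ with the following properties.*

1. *For $|\alpha|\le m$, both $\partial^\alpha\mathcal P(u^a)$ and $\partial^\alpha\mathcal B(u^a)$ are $O(\varepsilon^{n_0})$ in $L^2$.*
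2. *At $t=0$, the time derivatives of $u^a$ of order at most $m+1$ are those computed from (2) and the data.*
3. *All $\partial^\alpha u^a$ and $\partial^\alpha\partial_xu^a$ are bounded uniformly in $\varepsilon$.*
4. *$u^a=u^0+\mu p_1(t,y,x/\mu)+O(\varepsilon)$ in $L^\infty\cap L^\infty_tL^2$. Here $p_1\in\mathcal S$, and $p_1=0$ if $E_0=0$.*

*Proof.* We seek a formal solution
$$\sum_{k\ge0}\mu^k\big(u_k(t,x,y)+p_k(t,y,s)+q_k(t,y,z)\big),$$
with $u_k\in H^\infty$ and $p_k,q_k\in\mathcal S$. We set
$$u_0=u^0,\qquad u_1=p_0=q_0=q_1=0.$$
Split each flux as
$$f(u)+[f(u+p)-f(u)]+[f(u+p+q)-f(u+p)].$$
Substitute $x=\mu s$ in the first bracket, and $x=\mu^2z$, $s=\mu z$ in the second. Expansion in $\mu$ gives three families of equations. In each, the dots stand for terms involving only profiles of index less than $k$:

$$\partial_tu_k+\sum_j\partial_j(A_ju_k)=\cdots,\tag{O$_k$}$$

$$A\partial_sp_{k+1}+\partial_tp_k+\sum_{j\ge2}\partial_j(A_jp_k)+\partial_s(sA_xp_k+\Phi_k)-a^2\partial_s^2p_k=\cdots,\tag{M$_k$}$$

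$$\partial_z(Aq_k-a^2\partial_zq_k)=\cdots.\tag{I$_k$}$$

Here $\Phi_1=\frac12f_1''(p_1,p_1)$, and $\Phi_k=f_1''(p_1,p_k+u_k|_{x=0})$ for $k\ge2$. Equation (M$_0$) is $A\partial_sp_1=0$.

Let $U_k$ be the boundary value of $u_k+p_k+q_k$. The boundary condition gives

$$GU_k-a^2\partial_zq_k-a^2\partial_sp_{k-1}+\beta_k\Gamma_{uu}(U_1,U_{k-1})=\text{known terms}.\tag{B$_k$}$$

The known terms involve only the data and profiles of index at most $k-2$. The coefficients are $\beta_1=0$, $\beta_2=\frac12$, and $\beta_k=1$ for $k\ge3$.

The solutions of (I$_k$) in $\mathcal S$ are
$$q_k=q_k^*+e^{zA/a^2}r_k,\qquad r_k(t,y)\in E_-.$$
To obtain $q_k^*$, integrate once from infinity. Then solve from infinity on $E_+\oplus E_0$, and from zero on $E_-$. Since $G\Pi_0=0$, equation (B$_k$) takes the form

$$G(u_k+r_k)-Ar_k=\Delta_k,\tag{20}$$

where $\Delta_k$ depends only on lower profiles and on the additive term $-G(I-\Pi_0)p_k$.

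Let $\pi_0$ be the projection onto $E_0$ in the decomposition (5). Equation (20) is solvable exactly when $\pi_0\Delta_k=0$, which is a condition on profiles of index less than $k$. In that case its $E_-$-component determines $r_k$, and its $\operatorname{Ran}G$-component determines $b'u_k|_{x=0}$.

*Induction.* Suppose that the profiles of index less than $k$ are known, that the $\Pi_0$-component of (M$_{k-1}$) holds, and that $\pi_0\Delta_k=0$. This is true for $k=1$. Proceed as follows.

(a) Integrate (M$_{k-1}$) from infinity to find $(I-\Pi_0)p_k$.

(b) Find $r_k$ and $b'u_k|_{x=0}$ from (20). Solve (O$_k$) by (F2). For $k=1$, these two steps give $p_1\in E_0$ and $u_1=q_1=0$, as required.

(c) Determine $\Pi_0p_k$ from the $\Pi_0$-component of (M$_k$) and the condition $\pi_0\Delta_{k+1}=0$. By (6), the unknown $\Pi_0p_k$ drops out of both $\Pi_0\Phi_k$ and $\pi_0\Gamma_{uu}(U_1,U_k)$. It does not enter $q_{k+1}^*$, because every source term in (I$_{k+1}$) contains a factor $q_i$ with $i\ge2$. The two conditions are therefore exactly the linear Neumann problem of Lemma 4.

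We must check flatness of the data in these steps. By the definition of prepared data, the whole hierarchy is solved at the level of Taylor series at $t=0$ by
$$p_k=q_k=0,\qquad u_{2i}=\tilde u_i,\qquad u_{2i+1}=0.$$
Inductively, all data for the layers are flat. In (b), we first subtract from $u_k$ a function with the indicated Taylor series, and the remaining data are flat. This closes the induction.

Truncate the series at a large index $k_0$. By Taylor's formula and the rapid decay of the layers, the residuals and their $(t,y)$-derivatives are $O(\mu^{k_0-1})$ in $L^2$. This gives property 1. Properties 3 and 4 follow from $u_1=p_0=q_0=q_1=0$.

Finally, the time derivatives at $t=0$ differ from the required ones by $O(\mu^{k_0+1})$ in $H^\infty$. Adding a polynomial in $t$ of that size gives property 2 and preserves the others. ∎

## 6. Proof of Theorem 1

We follow the familiar strategy of [G2]: a sufficiently accurate approximate solution compensates for a fixed loss of powers of $\varepsilon$. Put $\ell=2m+2$, and take $u^a$ from Proposition 5 with $n_0=2\ell+2$.

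**The linearized problem.** Let $(P^a,B^a)$ be the linearization of (4) at $u^a$, conjugated by $e^{\gamma t}$. By properties 3 and 4,
$$\|(P^a-P)w\|\le C(\|w\|+\varepsilon^{1/2}\|\nabla w\|)\le CN.$$
In case (K), $u^a-u^0=O(\varepsilon)$, so
$$\varepsilon^{-1}|(B^a-B)w|_\partial^2\le C\varepsilon Z^2.$$
In case (D), $\Psi$ is linear, and (7) gives
$$\varepsilon^{-1/2}|(B^a-B)w|_\partial^2\le C\varepsilon^{1/2}|w|_\partial^2\le C\gamma^{-1/2}N^2.$$
Fix $\gamma$ large and take $\varepsilon$ small. These perturbations are then small in (8). By §4.5 and a Neumann series, $(P^a,B^a)$ is invertible on $(0,T)$ with zero past, and satisfies (8). Since $\gamma$ is now fixed, we drop the exponential weight.

For functions vanishing for $t<0$, define the following norms over $t<T$:
$$\|w\|_m=\sum_{|\alpha|\le m}\big(\|\partial^\alpha w\|_{H^1}+|\partial_t\partial^\alpha w|_\partial\big),\qquad[F,\phi]_m=\sum_{|\alpha|\le m}\big(\|\partial^\alpha F\|+|\partial^\alpha\phi|_\partial\big).$$
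Estimate (8) implies $\|w\|_0\le C\varepsilon^{-2}[P^aw,B^aw]_0$. By property 3, the commutators of $\partial^\alpha$ with $(P^a,B^a)$ are bounded in $[\,\cdot\,]_0$ by $C\|w\|_{|\alpha|-1}$. Induction, justified by difference quotients (taken backward in $t$), gives

$$\|(P^a,B^a)^{-1}(F,\phi)\|_m\le C\varepsilon^{-\ell}[F,\phi]_m.\tag{21}$$

**The nonlinear problem.** With $u=u^a+w$, problem (4) becomes
$$(P^a,B^a)w=-(\mathcal P(u^a),\mathcal B(u^a))-\mathcal Q(w),$$
where $\mathcal Q$ is the Taylor remainder. By property 2 and the compatibility of the data, the time derivatives of the residual of order less than $m$ vanish at $t=0$. Its extension by zero therefore has norm $[\,\cdot\,]_m=O(\varepsilon^{2\ell+2})$.

The interior part of $\mathcal Q(w)$ is a sum of products $w\,w$ and $w\,\partial_jw$. The boundary part is a sum of products $w\,w$ and $w\,w_t$. The coefficients are smooth in $w$ and have uniformly bounded $(t,y)$-derivatives. The space $H^m_{t,y}$ is an algebra, and $\|w\|_m$ controls the norm of $w$ in $L^\infty_xH^m_{t,y}$. So, for small $w$ and $w'$,
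$$[\mathcal Q(w)-\mathcal Q(w')]_m\le C(\|w\|_m+\|w'\|_m)\|w-w'\|_m.$$
By (21), the contraction principle applies on the ball $\|w\|_m\le\varepsilon^{\ell+1}$ when $\varepsilon$ is small. It gives a solution $u^\varepsilon=u^a+w$ of (4).

**Regularity and rates.** The equation gives $w_{xx}=O(\varepsilon^\ell)$ in $L^2_xH^{m-1}_{t,y}$. By Sobolev embedding, $w$, its first derivatives, and their first $(t,y)$-derivatives are continuous and $O(\varepsilon^\ell)$. Also $w=O(\varepsilon^\ell)$ in $L_t^\infty L^2$. The stated bounds on $u^\varepsilon$ now follow from properties 3 and 4.

Define $v^\varepsilon$ as in §3, so that (2) and (3) hold. The time integration shows that $v^\varepsilon$ and all its first derivatives, except possibly $\partial_xv_1^\varepsilon$, are bounded, continuous and square integrable. The first equation of (2) gives the same for $\partial_xv_1^\varepsilon$. Finally,
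$$(1+\varepsilon\partial_t)\big(v_j^\varepsilon-f_j(u^\varepsilon)\big)=-\varepsilon\big(c_j^2\partial_ju^\varepsilon+\partial_tf_j(u^\varepsilon)\big)=O(\varepsilon).$$
The initial value of $v_j^\varepsilon-f_j(u^\varepsilon)$ is $O(\varepsilon)$, so it remains $O(\varepsilon)$.

**Uniqueness.** Fix $\varepsilon$. Let $(U,V)$ be the difference between another solution and ours, and start at a time at which they agree. We use the energy density
$$WU\cdot U+\sum_j c_j^{-2}WV_j\cdot V_j,$$
whose incoming boundary flux is $2WU\cdot V_1$.

In case (K), take for $W$ the boundary value of the weight in (12). For a short time both solutions are close to $u^0$. Hence $V_1=\tilde MU$ on the boundary, with $\tilde M$ close to $M$. The flux is nonpositive by (12).

In case (D), take $W=I$. On the boundary,
$$4aU\cdot V_1=|V_1+aU|^2-|V_1-aU|^2,\qquad|\partial_t(V_1+aU)|\le C_\varepsilon(|U|+|V_1|).$$
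Add $\int|V_1+aU|^2dy$ to the energy. The negative part of the flux then absorbs the terms containing $V_1-aU$.

In both cases Gronwall's inequality gives $(U,V)=0$ for a short time, and hence on $[0,T]$ by continuation. ∎
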